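\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\newtheorem{definition}{Definition}[section]

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\pone{\mathbb{P}^1}
\def\GL{\mathrm{GL}}
\def\Res{\mathrm{Res}}
\def\Crit{\mathrm{Crit}}
\def\Br{\mathrm{Br}}
\def\diag{\mathrm{diag}}
\def\ff{\mathfrak{f}}
\def\fcr{\mathfrak{f}_{cr}}
\def\Rtwo{R^{(2)}}

\title[A Dynamical Szpiro Inequality]{A Szpiro Inequality for Self Maps of the Projective Line Over a Function Field or Number Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 37P45, 11G05, 14L24}
\keywords{minimal resultant, critical conductor, Szpiro's inequality, semi-stability, Latt\`es map}

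\begin{document}

\begin{abstract}
Szpiro, Tepper and Williams conjectured that the minimal resultant of a self map $\varphi$ of $\pone$ of degree $d$ is bounded in terms of its critical conductor. We show that this is false, even with the critical conductor of $\varphi^2$ (Example \ref{counter}). Over function fields of characteristic $0$ or $p>2d-2$ we prove that it is true with the critical conductor of $\varphi^3$, for every map not conjugate to $z^{\pm d}$ (Theorem \ref{main}). The constant is of order $d^2$, which is optimal. In characteristic $0$ the original conductor suffices if the source and target coordinates may be changed independently (Theorem \ref{twosided}). Both characteristic $0$ results come from a Szpiro inequality for binary forms with multiple roots (Theorem \ref{forms}). Over number fields of bounded degree, we prove that the corrected conjecture is equivalent to Szpiro's discriminant conjecture, both being taken with unspecified exponents (Theorem \ref{numberfield}).
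\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The minimal resultant and the critical conductor}
Let $B$ be a smooth projective curve of genus $g$ over an algebraically closed field $k$, and let $K=k(B)$. The model for our results is the following theorem of Szpiro \cite{Sz}.

\begin{thm}\label{szpiro}
Suppose $k$ has characteristic $0$. If a non-isotrivial semi-stable elliptic curve over $K$ has $s$ places of bad reduction, then its minimal discriminant has degree at most $6(2g-2+s)$.
\end{thm}

For a self map $\varphi$ of $\pone_K$ of degree $d\geq 2$, the role of the discriminant is played by the minimal resultant $R_\varphi$. Szpiro, Tepper and Williams \cite{STW} showed that the number of places of bad reduction does not bound $\deg R_\varphi$; see \cite{BM} for higher degrees. They proposed to use the critical conductor $\fcr(\varphi)$ instead. It records the places where two critical points, or two critical values, come together. Their Resultant Conjecture for function fields is an inequality
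\begin{equation}\label{stwconj}
\deg R_\varphi\leq p^e\,s(d)\,\bigl(C(K)+\deg\fcr(\varphi)\bigr),
\end{equation}
where $p^e$ is the inseparability degree of the map to the moduli space $\mathcal{M}_d$. They made a parallel conjecture for number fields.

Both conjectures fail. The critical conductor compares critical points with critical points and critical values with critical values, so it does not see how the source is identified with the target. Iteration makes this identification visible. Our main theorem says that three iterations are enough. We call $\varphi$ a \textbf{power map} if it is conjugate over $\bar K$ to $z^d$ or $z^{-d}$.

\begin{thm}\label{main}
Let $\varphi$ be a self map of $\pone_K$ of degree $d\geq2$ which is not a power map. Let $s$ be the number of places where the set of critical values of $\varphi^3$ has bad reduction, so that $s\leq\deg\fcr(\varphi^3)$ in any coordinates. Put $\chi=\max(0,2g-2+s)$.
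\begin{quote}
{\bf (1)} In characteristic $0$,
$$\deg R_\varphi\leq \frac{d(d+1)}{2}\,(3\chi+s).$$
{\bf (2)} In characteristic $p>2d-2$,
$$\deg R_\varphi\leq 12\,d^2p^e\chi+\frac{d(d+1)}{2}\,s.$$
\end{quote}
\end{thm}

Thus (\ref{stwconj}) holds for $\fcr(\varphi^3)$, with $s(d)=13d^2$ and $C(K)=2g$. We also obtain the following.

\begin{itemize}
\item The third iterate cannot be replaced by the second, power maps must be excluded, and some condition on the characteristic is needed (Examples \ref{counter} and \ref{exceptions}).
\item In characteristic $0$, if the resultant is minimized over independent changes of coordinates in the source and target, then (\ref{stwconj}) holds with the original conductor, for all maps, with $s(d)=d(d-1)$ and $C(K)=g$ (Theorem \ref{twosided}).
\item Equality occurs in Theorem \ref{main} (1) for every odd $d$, and in Theorem \ref{twosided} for every $d$ (Example \ref{equality}). These examples are isotrivial. Latt\`es maps show that the order $d^2$ is also needed for non-isotrivial maps with large conductor (Example \ref{lattes}).
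\item Over number fields, Szpiro's discriminant conjecture implies the corrected conjecture with exponent $28d^2$. Conversely, the corrected conjecture for the maps $z^d+c$, in a single degree $d$, implies the discriminant conjecture with some exponent (Theorem \ref{numberfield}). We do not prove either statement unconditionally.
\end{itemize}

Critical good reduction was introduced by Szpiro and Tucker \cite{ST}, who proved a finiteness theorem up to independent changes of coordinates. It was compared with ordinary good reduction in \cite{CPT}. Finiteness theorems up to conjugacy are due to Petsche \cite{Pe}, Szpiro and West \cite{SW}, and Silverman \cite{Si2}. The closest to the present paper is \cite{SW}, which treats maps with at least three critical points whose critical points and critical values have good reduction jointly. Theorem \ref{marked} gives an inequality for that conductor as well. From these papers we take the idea of applying the unit equation to cross ratios of marked points. The convexity of the resultant is due to Rumely \cite{Ru}, and the finiteness of the Wronski map, which underlies Lemma \ref{jacobian}, is classical \cite{Go}. Bounding degrees by the curvature of a period map is the standard method for Arakelov inequalities (see \cite{VZ}). We apply it to the period map of Deligne and Mostow \cite{DM}.

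\subsection{Setup and Notation}
The field $K$ is a function field as above or a number field. In characteristic $p$ we assume $p>2d-2$ unless we say otherwise. Then $e$ is the largest integer such that the point of $\mathcal{M}_d$ defined by $\varphi$ is rational over $K^{p^e}$, and $e=0$ if this point is constant.

Places are non-archimedean and satisfy $v(K^\times)=\Z$. The degree of $v$ is $1$ for a function field, and is the logarithm of its norm for a number field. If $L/K$ is finite and separable, a place $w$ of $L$ above $v$ is normalized to extend $v$ and has weight
$$n_w=\deg(v)\,[L_w:K_v]/[L:K].$$
For function fields the product formula reads $\sum_w n_w w(x)=0$.

The valuation of a form, or of a pair of forms, is the least valuation of a coefficient. The form or pair is \textbf{primitive} if this is $0$. For $x\in\pone$ we write $\ell_x$ for a linear form vanishing at $x$, and $\ell\wedge\ell'$ for the determinant of two linear forms. The sets of critical points and critical values of $\varphi$ are $\Crit(\varphi)$ and $\Br(\varphi)$. The divisor $\fcr(\varphi)$ is the sum of the places where, in the given coordinates, two points of $\Crit(\varphi)$ or two points of $\Br(\varphi)$ have the same reduction.

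\section{Background}

\subsection{Frames}
Fix a place $v$. A \textbf{frame} is a matrix $\Gamma\in\GL_2(\bar K_v)$, taken up to scalars and right multiplication by invertible integral matrices. Every frame is represented by a matrix $\left(\begin{smallmatrix}u&a\\0&1\end{smallmatrix}\right)$, and we identify it with the disc
$$D(a,r)=\{z: v(z-a)\geq r\},\qquad r=v(u).$$
The frames are thus the type II points of the Berkovich tree. The distance from $D(a,r)$ to $D(a,r')$ is $|r-r'|$. Every segment has the form $\Gamma\cdot\diag(u,1)$, with $v(u)$ running through an interval.

A frame is \textbf{rational} over a field if it can be represented by a matrix over that field. In particular $D(a,r)$ is $K$-rational when $a\in K_v$ and $r\in\Z$. The \textbf{standard} frame is the identity matrix.

The reduction of a point $x$ in the frame $\Gamma$ is the reduction of $\Gamma^{-1}x$. For $x\neq y$ put
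$$(x|y)_\Gamma=v\bigl((\ell_x\circ\Gamma)\wedge(\ell_y\circ\Gamma)\bigr)-v(\ell_x\circ\Gamma)-v(\ell_y\circ\Gamma)\geq0 .$$
This is positive exactly when $x$ and $y$ have the same reduction. A frame \textbf{separates} a set if the points of the set have distinct reductions. A set with at least three points is separated by at most one frame.

\subsection{Resultants and binary forms}
Write $\varphi=(P,Q)$ with forms of degree $d$, and put $\varphi^\Gamma=\Gamma^{\mathrm{adj}}\circ(P,Q)\circ\Gamma$. The valuation of the resultant of a primitive multiple of $\varphi^\Gamma$ is
$$N_v(\varphi,\Gamma)=v(\Res(P,Q))+(d^2+d)\,v(\det\Gamma)-2d\,v(\varphi^\Gamma)\geq 0 .$$
It vanishes exactly when $\varphi^\Gamma$ has good reduction.

\begin{definition}
The \textbf{minimal resultant} $R_\varphi$ is the divisor whose coefficient $(R_\varphi)_v$ is the minimum of $N_v(\varphi,\Gamma)$ over $K$-rational frames. The \textbf{two-sided minimal resultant} $\Rtwo_\varphi\leq R_\varphi$ has as its coefficient the minimum of $N_v(\Gamma_1\circ\varphi\circ\Gamma_2,1)$ over $\Gamma_1,\Gamma_2\in\GL_2(K)$.
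\end{definition}

In the frame $\Gamma$, the map $\varphi$ multiplies chordal distances by at most the inverse square of the absolute value of the normalized resultant \cite[Theorem 2.14]{Si}. Hence, if $m$ is the multiplier of a fixed point, then
\begin{equation}\label{multiplier}
(R_\varphi)_v\geq -v(m)/2 .
\end{equation}

For a binary form $F$ of degree $n$ put
$$H_v(F,\Gamma)=\tfrac n2\,v(\det\Gamma)-v(F\circ\Gamma).$$
By Gauss's lemma $H_v(FG,\Gamma)=H_v(F,\Gamma)+H_v(G,\Gamma)$. The definitions also give
\begin{equation}\label{pair}
(x|y)_\Gamma=v(\ell_x\wedge\ell_y)+H_v(\ell_x,\Gamma)+H_v(\ell_y,\Gamma).
\end{equation}

\begin{lemma}\label{convex}
The functions $N_v(\varphi,\cdot)$ and $H_v(F,\cdot)$ are convex on the tree of frames. They are Lipschitz, with constants $d(d+1)$ and $n/2$ respectively. The slope of $H_v(F,\cdot)$ on leaving $\Gamma$ through a residue class containing $m$ roots of $F$, counted with multiplicity, is $n/2-m$.
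\end{lemma}

\begin{proof}
Replace $\Gamma$ by $\Gamma\cdot\diag(u,1)$ and put $r=v(u)$. The coefficients of $\varphi^\Gamma$ are multiplied by powers $u^i$ with $0\leq i\leq d+1$. So $N_v$ is a maximum of affine functions of $r$ with slopes $d^2+d-2di$. In the same way $H_v$ is a maximum of affine functions with slopes $n/2-i$, where $0\leq i\leq n$. For small $r>0$ the maximum is attained when $i$ is the multiplicity of $0$ as a root of the reduced form.
\end{proof}

\subsection{Good reduction of finite sets and covers}

\begin{definition}
A finite Galois-stable set $Z\subset\pone(K^{\mathrm{sep}})$ has \textbf{good reduction} at $v$ if some $K$-rational frame separates it. The sum of the remaining places is denoted by $\ff(Z)$.
\end{definition}

If $Z$ has good reduction at $v$, then inertia fixes every point of $Z$, so $K(Z)/K$ is unramified at $v$. Both $\ff(\Crit(\varphi))$ and $\ff(\Br(\varphi))$ are at most $\fcr(\varphi)$, whatever coordinates are used to define the latter.

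We use the following consequence of Grothendieck's specialization theorem; see \cite[Theorem 3.3]{Fu} and \cite[Proposition 5.3]{Be}.

\begin{thm}\label{fulton}
Suppose the residue characteristic of $v$ is $0$ or greater than $d$. If a frame $\Gamma$ separates $\Br(\varphi)$, then there is a frame $\Gamma'$ such that $\Gamma^{-1}\circ\varphi\circ\Gamma'$ has good reduction.
\end{thm}

\begin{cor}\label{good}
Let $A$ be a finite Galois-stable set with $|A|\geq3$, and put
$$\Pi=\Br(\varphi)\cup A\cup\varphi(A),\qquad T=A\cup\varphi^{-1}(A).$$
Suppose the residue characteristic of $v$ is $0$ or greater than $d$, and $\Pi$ has good reduction at $v$. Then $(R_\varphi)_v=0$, and $T$ has good reduction at $v$.
\end{cor}

\begin{proof}
Let $\Gamma$ be the $K$-rational frame separating $\Pi$, and let $\Gamma'$ be given by Theorem \ref{fulton}. The reduced map is separable of degree $d$. By the Riemann--Hurwitz formula, the preimage of the reduction of $\Pi$ has at least $d|\Pi|-(2d-2)$ points. This preimage is the reduction of $\varphi^{-1}(\Pi)$, a set with exactly $d|\Pi|-(2d-2)$ points. So $\Gamma'$ separates $\varphi^{-1}(\Pi)$, which contains $T$. Both $\Gamma$ and $\Gamma'$ separate $A$, and hence they are the same frame.
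\end{proof}

\begin{lemma}\label{third}
Put $A=\Br(\varphi)\cup\varphi(\Br(\varphi))$. Then $\Pi=\Br(\varphi^3)$, and $|A|\geq3$ unless $\varphi$ is a power map.
\end{lemma}

\begin{proof}
The first assertion is the chain rule. There are at least two critical values. If $|A|=2$, then $A=\Br(\varphi)$ and $A\subset\varphi^{-1}(A)$. By Riemann--Hurwitz $|\varphi^{-1}(A)|=2$. So $A$ is totally invariant, and $\varphi$ is a power map.
\end{proof}

\section{Minimality}

\subsection{Descent of frames}
Our best frames will be defined over an extension of $K$. The next lemma measures the cost of returning to $K$.

\begin{lemma}\label{descent}
Let $\Phi$ be a convex, Galois-invariant function on the frames at $v$, with Lipschitz constant $\kappa$. Let $\Gamma_0$ be rational over a Galois extension $L_w/K_v$ whose degree $m$ is not divisible by the characteristic of $K$. Then some $K$-rational frame $\Gamma$ satisfies
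$$\Phi(\Gamma)\leq\Phi(\Gamma_0)+\kappa\bigl(\tfrac12+v(m)\bigr).$$
\end{lemma}

\begin{proof}
Choose two conjugates of $\Gamma_0$ at maximal distance. In a tree the midpoint of such a pair does not depend on the choice, so it is fixed by the Galois group. By convexity, the value of $\Phi$ there is at most $\Phi(\Gamma_0)$.

The midpoint lies on a segment between two $L_w$-rational discs, so it is $D(\alpha,r)$ with $\alpha\in L_w$. It contains all conjugates of $\alpha$. Hence their average $\beta\in K_v$ satisfies $v(\beta-\alpha)\geq r-v(m)$. The disc $D(\beta,r-v(m))$ is therefore at distance $v(m)$ from the midpoint. Now round $r-v(m)$ to the nearest integer.
\end{proof}

For function fields $v(m)=0$.

\subsection{Three fibers}
We write $\varphi^*a$ for the fiber over $a$, counted with multiplicity.

\begin{prop}\label{fibers}
Let $a_1,a_2,a_3$ be distinct points. For every frame $\Gamma$,
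$$N_v(\varphi,\Gamma)\leq\sum_{i<j}\Bigl(d\,(a_i|a_j)_\Gamma+\sum_{x\in\varphi^*a_i}\ \sum_{y\in\varphi^*a_j}(x|y)_\Gamma\Bigr).$$
\end{prop}

\begin{proof}
We may assume that $\Gamma$ is standard, and that $(P,Q)$ and the forms $\ell_i=\ell_{a_i}$ are primitive. Put $N=N_v(\varphi,\Gamma)$, $\delta_{ij}=(a_i|a_j)_\Gamma$, $F_i=\ell_i(P,Q)$ and $c_i=v(F_i)$. Number the points so that $c_1\geq c_2\geq c_3$.

Let $r_{ij}$ be the double sum in the statement. It is the valuation of the resultant of primitive multiples of $F_i$ and $F_j$. Since $\Res(F_i,F_j)=(\ell_i\wedge\ell_j)^d\,\Res(P,Q)$, we have
$$r_{ij}=N+d\,\delta_{ij}-d\,c_i-d\,c_j .$$
By Cramer's rule, $(\ell_1\wedge\ell_j)P$ and $(\ell_1\wedge\ell_j)Q$ are integral combinations of $F_1$ and $F_j$. So $c_j\leq\delta_{1j}$ for $j=2,3$. Next choose an integral form $\ell'$ with $\ell_1\wedge\ell'$ a unit. Then $N=v(\Res(F_1,\ell'(P,Q)))\geq d\,c_1$. Therefore
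\begin{align*}
\sum_{i<j}r_{ij}&=3N+d\sum_{i<j}\delta_{ij}-2d(c_1+c_2+c_3)\\
&\geq N+d\sum_{i<j}\delta_{ij}-2d(\delta_{12}+\delta_{13})\ \geq\ N-d\sum_{i<j}\delta_{ij}.\qedhere
\end{align*}
\end{proof}

\subsection{The two-sided resultant}
Let $J=P_XQ_Y-P_YQ_X$. This form has degree $2d-2$. Its roots are the critical points, and each has multiplicity at most $d-1$.

\begin{lemma}\label{jacobian}
Suppose the residue characteristic is $0$. For $\Gamma\in\GL_2(K)$,
$$\min_{M\in\GL_2(K)}N_v(M\circ\varphi\circ\Gamma,1)=v(\Res(P,Q))+d\,H_v(J,\Gamma).$$
\end{lemma}

\begin{proof}
Let $(P',Q')=M\circ(P,Q)\circ\Gamma$, with $M$ scaled to make this pair primitive, and let $J'$ be its Jacobian. We have
$$\Res(P',Q')=(\det M)^d(\det\Gamma)^{d^2}\Res(P,Q),\qquad J'=\det M\,\det\Gamma\cdot J\circ\Gamma .$$
Eliminating $\det M$ gives
$$v(\Res(P',Q'))=v(\Res(P,Q))+d\,H_v(J,\Gamma)+d\,v(J').$$
Here $v(J')\geq0$. In characteristic $0$, two linearly independent binary forms of the same degree have nonzero Jacobian. So $v(J')=0$ when $P',Q'$ is a basis for the lattice of integral forms in the pencil spanned by $P\circ\Gamma$ and $Q\circ\Gamma$.
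\end{proof}

\section{Semi-stability}

Throughout this section $K$ is a function field of characteristic $0$.

\subsection{Semi-stable frames}
Let $F$ be a binary form of degree $n$ over $K$, with no root of multiplicity greater than $n/2$. Let $Z$ be its set of roots and put $L=K(Z)$. A frame is \textbf{semi-stable} for $F$ if no residue class contains more than $n/2$ roots, counted with multiplicity. By Lemma \ref{convex}, these are exactly the frames which minimize $H_v(F,\cdot)$. A frame separating $Z$ is semi-stable, so the standard frame is semi-stable at almost all places. Define
$$h(F)=\sum_v\min_\Gamma H_v(F,\Gamma).$$
We may equally sum over the places of $L$ with the weights $n_w$. By the product formula, $h(F)$ is unchanged by scaling $F$ and by substitutions in $\GL_2(L)$.

\begin{lemma}\label{ssframe}
At every place of $L$ there is an $L$-rational semi-stable frame. If some root has multiplicity $n/2$, then $h(F)=0$.
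\end{lemma}

\begin{proof}
Move a root of greatest multiplicity to $\infty$. Suppose this multiplicity is $n/2$, so that $F=c\,Y^{n/2}\prod_i(X-x_iY)$. Take $u\in L^\times$ with $w(u)\leq w(x_i)$ for all $i$. Then $\diag(u,1)$ is semi-stable and $H_w=-w(c)$ there. The product formula gives $h(F)=0$.

Otherwise, take the smallest disc containing more than $n/2$ roots. It is semi-stable. It is spanned by two distinct roots, so it is $L$-rational.
\end{proof}

\subsection{An inequality for binary forms}
We need the following fact about Lauricella periods \cite[\S\S2--3]{DM}; see also \cite{Th} and \cite{Lo}. It requires no integrality condition on the weights.

\begin{thm}\label{dm}
Let $r\geq4$, and let $\mu_1,\dots,\mu_r\in(0,1)$ have sum $2$. For distinct $x_1,\dots,x_{r-1}\in\C$ put
$$I(x)=\int_\C\ \prod_{i<r}|z-x_i|^{-2\mu_i}\,d\mathrm{Area}(z).$$
There are a Hermitian form $\langle\ ,\ \rangle$ of signature $(1,r-3)$ on $\C^{r-2}$, and a holomorphic map $\Psi$ from the universal cover of the space of such $x$ to $\C^{r-2}$, with $I=\langle\Psi,\Psi\rangle$.
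\end{thm}

\begin{thm}\label{forms}
Let $F$ be as above. Suppose $Z$ has good reduction outside a set $S$ of $s$ places, and put $\chi=\max(0,2g-2+s)$. Then
$$h(F)\leq \frac n4\,\chi .$$
\end{thm}

The discriminant of a squarefree quartic has degree $6$ in the coefficients, so in that case we recover the constant $6$ of Theorem \ref{szpiro}.

\begin{proof}
By the Lefschetz principle we may take $k=\C$. By Lemma \ref{ssframe} we may assume that all multiplicities $m_1,\dots,m_r$ are less than $n/2$. Then $r\geq3$, and the numbers $\mu_i=2m_i/n$ lie in $(0,1)$ and have sum $2$.

Let $B'$ be the curve with function field $L$. Let $S'$ be the preimage of $S$ and put $U=B'\setminus S'$. Choose coordinates over $L$ with $x_1=0$, $x_2=1$ and $x_r=\infty$, and scale so that
$$F=Y^{m_r}\prod_{i<r}(X-x_iY)^{m_i}.$$
At a point of $U$, the frame separating $Z$ must be the standard one. So the functions $x_1,\dots,x_{r-1}$ are holomorphic and pairwise distinct on $U$, and the points of $U$ contribute $0$ to $h(F)$.

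If all $x_i$ are constant, the same is true at the points of $S'$, and $h(F)=0$. Otherwise $r\geq4$, and $U$ has a nonconstant map to $\C\setminus\{0,1\}$. Thus $U$ is hyperbolic. As $U$ is \'etale over $B\setminus S$, its Poincar\'e area form $dA$ has total mass $2\pi[L:K]\chi$.

For a complex form $G$ of degree $n$ put $I(G)=\int_\C|G(z,1)|^{-4/n}\,d\mathrm{Area}$. Then
\begin{equation}\label{transform}
I(cG)=|c|^{-4/n}I(G),\qquad I(G\circ\Gamma)=|\det\Gamma|^{-2}I(G).
\end{equation}
On $U$ consider the function $f=-\log I(F)$ and the form $\omega=\frac{i}{2\pi}\partial\bar\partial f$.

\medskip
\noindent\textbf{Step 1: $0\leq\omega\leq dA/4\pi$.}
Uniformize $U$ by the unit disc, with coordinate $\tau$, so that a given point corresponds to $\tau=0$. Theorem \ref{dm} gives a holomorphic map $\Psi$ on the disc with $e^{-f}=\langle\Psi,\Psi\rangle$. Choose coordinates on $\C^{r-2}$ in which the Hermitian form is $|z_0|^2-\sum_{j>0}|z_j|^2$ and $\Psi(0)$ lies on the $z_0$ axis. Then $\Psi_0$ has no zero, and $\psi=(\Psi_j/\Psi_0)_{j>0}$ maps the disc into the unit ball with $\psi(0)=0$. We have
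$$f=-\log|\Psi_0|^2-\log(1-|\psi|^2),\qquad f_{\tau\bar\tau}(0)=|\psi'(0)|^2 .$$
By the Schwarz lemma the last number is at most $1$. At $\tau=0$ we have $\omega=\pi^{-1}f_{\tau\bar\tau}\,d\mathrm{Area}$ and $dA=4\,d\mathrm{Area}$. This proves Step 1.

\medskip
\noindent\textbf{Step 2: behavior at $S'$.}
Let $b\in S'$ have local parameter $t$, and let $\Gamma\in\GL_2(L)$ be a semi-stable frame at $b$. Write $F\circ\Gamma=t^aG_t$, where $G_t$ is holomorphic in $t$ and $G_0\neq0$. Put $H_b=\frac n2\,\mathrm{ord}_b(\det\Gamma)-a$. Then $\sum_{b\in S'}H_b=[L:K]\,h(F)$, and (\ref{transform}) gives
\begin{equation}\label{asymp}
f=-\frac{2H_b}{n}\log|t|^2-\log I(G_t)+O(1).
\end{equation}
We claim that, for small $t$ and some constants $c,C>0$,
\begin{equation}\label{loglog}
c\leq I(G_t)\leq C\log(1/|t|).
\end{equation}

Let $y_i(t)$ be the roots of $G_t$, and let $\rho\leq1$ be the chordal distance. Up to a bounded factor, $I(G_t)$ is the integral of $\prod_i\rho(z,y_i(t))^{-2\mu_i}$ over the sphere. This gives the lower bound.

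For the upper bound it suffices to integrate over a small neighborhood of a root of $G_0$. Let $\mathcal I$ index the roots tending to it. Semi-stability says that $\mu=\sum_{i\in\mathcal I}\mu_i\leq1$. For a fixed large $M$, the roots are more than $2\epsilon$ apart, where $\epsilon=|t|^M$. Outside the discs of radius $\epsilon$ about these roots, the integrand is $O(\sum_{i\in\mathcal I}\rho(z,y_i)^{-2})$. This region contributes $O(\log(1/\epsilon))$. In the disc about $y_i$ the integrand is $O(\rho(z,y_i)^{-2\mu_i}\epsilon^{-2(\mu-\mu_i)})$. Since $\mu_i<1$, this disc contributes $O(\epsilon^{2-2\mu})=O(1)$. This proves (\ref{loglog}).

\medskip
\noindent\textbf{Step 3: conclusion.}
By Step 1, the function $f+(2H_b/n)\log|t|^2$ is subharmonic in a punctured neighborhood of $b$. By (\ref{asymp}) and (\ref{loglog}) it is bounded above and is $o(\log(1/|t|))$. So it extends subharmonically across $b$, and its Laplacian has no mass at $b$. As currents on $B'$, therefore,
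$$\frac{i}{2\pi}\partial\bar\partial f=\omega-\frac2n\sum_{b\in S'}H_b\,\delta_b .$$
The left side has total mass zero. Hence
$$\frac2n\,[L:K]\,h(F)=\int_U\omega\leq\frac1{4\pi}\int_UdA=\frac{[L:K]\,\chi}{2}.\qedhere$$
\end{proof}

\section{The Function Field Case}

\subsection{Characteristic zero}
By Lemma \ref{third}, part (1) of Theorem \ref{main} is a special case of the following.

\begin{thm}\label{marked}
Let $K$ be a function field of characteristic $0$, and let $A\subset\pone(\bar K)$ be a finite Galois-stable set with $|A|\geq3$. Let $s$ be the number of places where $\Br(\varphi)\cup A\cup\varphi(A)$ has bad reduction, and put $\chi=\max(0,2g-2+s)$. Then
$$\deg R_\varphi\leq\frac{d(d+1)}2\,(3\chi+s).$$
\end{thm}

If $\varphi$ has at least three critical points, the choice $A=\Crit(\varphi)$ gives the conductor of \cite{SW}. If it has at least three critical values, the choice $A=\Br(\varphi)$ shows that the second iterate suffices.

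\begin{proof}
Let $S$ be the set of these $s$ places. Put $G_a=\ell_a\cdot\ell_a(P,Q)$ and $G=\prod_{a\in A}G_a$. After scaling, $G$ is defined over $K$. Its degree is $n=|A|(d+1)$, and its roots have multiplicity at most $d+1<n/2$. Its set of roots is $T=A\cup\varphi^{-1}(A)$, which has good reduction outside $S$ by Corollary \ref{good}.

Let $L=K(T)$. At each place $w$ of $L$ choose an $L$-rational frame $\Gamma_w$ that is semi-stable for $G$, taking the standard frame for almost all $w$.

Apply Proposition \ref{fibers} to three points $a_1,a_2,a_3$ of $A$, and sum over $w$ using (\ref{pair}). The terms $w(\ell_x\wedge\ell_y)$ disappear by the product formula. Each $a_i$, and each point of $\varphi^*a_i$, occurs with total weight $2d$. So
$$\sum_wn_wN_w(\varphi,\Gamma_w)\leq2d\sum_{i=1}^3\sum_wn_wH_w(G_{a_i},\Gamma_w).$$
Now average over all triples in $A$. Each point belongs to a proportion $3/|A|$ of them. With Theorem \ref{forms} this gives
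$$\sum_wn_wN_w(\varphi,\Gamma_w)\leq\frac{6d}{|A|}\,h(G)\leq\frac32\,d(d+1)\,\chi .$$

For $v\notin S$ we have $(R_\varphi)_v=0$ by Corollary \ref{good}. For $v\in S$ and $w$ above $v$, Lemmas \ref{convex} and \ref{descent} give
$$(R_\varphi)_v\leq N_w(\varphi,\Gamma_w)+d(d+1)/2 .$$
Since $N_w\geq0$, summing these bounds proves the theorem.
\end{proof}

The two-sided resultant is controlled by the critical points alone, and no map has to be excluded.

\begin{thm}\label{twosided}
Let $K$ be a function field of characteristic $0$, and let $\varphi$ be any map of degree $d\geq2$. Put $s=\deg\ff(\Crit(\varphi))$ and $\chi=\max(0,2g-2+s)$. Let $s_0\leq s$ be the number of places where no $K$-rational frame is semi-stable for $J$. Then
$$\deg\Rtwo_\varphi\leq\frac{d(d-1)}2\,(\chi+s_0).$$
\end{thm}

\begin{proof}
By Lemma \ref{jacobian} and the product formula,
\begin{equation}\label{exact}
\deg\Rtwo_\varphi=d\sum_v\ \min_{\Gamma\in\GL_2(K)}H_v(J,\Gamma).
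\end{equation}
The minimum over $K$-rational frames equals the minimum over all frames, except at $s_0$ places. At those places the excess is at most $(d-1)/2$, by Lemmas \ref{convex}, \ref{descent} and \ref{ssframe}. Finally $h(J)\leq(d-1)\chi/2$ by Theorem \ref{forms}.
\end{proof}

\subsection{Positive characteristic}
The following consequence of Section 3 will also serve for number fields. Take $A$ as in Lemma \ref{third}, and put $T=A\cup\varphi^{-1}(A)$ and $L=K(T)$. Let $S$ consist of the places where $\Br(\varphi^3)$ has bad reduction, together with those of positive residue characteristic at most $d$.

The field $L$ is obtained by splitting a polynomial of degree at most $2d-2$, and then at most $4d-4$ polynomials of degree at most $d$. So $L/K$ is Galois of degree bounded in terms of $d$. In characteristic $p>2d-2$ this degree is prime to $p$.

Choose a coordinate over $L$ in which $0,1,\infty\in A$. Write $(x|y)_w$ for the pairing in the standard frame of this coordinate. By Corollary \ref{good}, $L/K$ is unramified outside $S$, and outside $S$ the standard frame separates $T$. Let $\mathcal P$ be the list of the $3d^2$ pairs $\{x,y\}$ taken from two different fibers among $\varphi^*0$, $\varphi^*1$, $\varphi^*\infty$. Proposition \ref{fibers}, Lemma \ref{descent} and Corollary \ref{good} give
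\begin{equation}\label{common}
\deg R_\varphi\leq\sum_{\{x,y\}\in\mathcal P}\sum_wn_w(x|y)_w+d(d+1)\sum_{v\in S}\Bigl(\frac12+v([L:K])\Bigr)\deg v .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Let $\deg x$ be the degree of $x\in L$ as a function on the curve of $L$, with $\deg 0=\deg\infty=0$. By (\ref{pair}),
$$\sum_wn_w(x|y)_w=(\deg x+\deg y)/[L:K].$$
In view of (\ref{common}), it suffices to prove $\deg x\leq2p^e[L:K]\chi$ for all $x\in T'=T\setminus\{0,1,\infty\}$.

We may assume that $T'\not\subset k$. Then $\varphi$ is not isotrivial, for otherwise all cross ratios of $T$ would be constant. Let $j$ be maximal with $T'\subset L^{p^j}$. A map is determined by its fibers over $0$, $1$ and $\infty$, so in our coordinate $\varphi$ is defined over $L^{p^j}$. Its point in $\mathcal M_d$ is therefore rational over $K\cap L^{p^j}=K^{p^j}$. Hence $j\leq e$.

Since $L/K$ is tame and unramified outside $S$, the Riemann--Hurwitz formula gives Mason's inequality in the following form. If $y\in L\setminus L^p$, and $y$ and $1-y$ are units outside $S$, then $\deg y\leq[L:K]\chi$.

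Let $Y\subset L$ be the set of $p^j$-th roots of the elements of $T'$. The nonzero differences of elements of $Y\cup\{0,1\}$ are units outside $S$. Some $y_0\in Y$ is not a $p$-th power. As in \cite{SW}, for each $y\in Y$ Mason's inequality applies either to $y$, or to both $y_0$ and $y/y_0$. Thus $\deg y\leq2[L:K]\chi$, and the required bound follows.
\end{proof}

\subsection{Examples}
For $d=2$ the first example is the family which \cite{STW} attributes to Ingram. It applies to number fields as well.

\begin{eg}\label{counter}
Let $u\in K^\times$ have a pole at a place $v$, and let $\varphi=z^d+u^N$. In characteristic $p$, suppose that $u\notin K^p$ and $p\nmid N$. Then $e=0$, and $\fcr(\varphi)$ and $\fcr(\varphi^2)$ are bounded independently of $N$, while $\deg R_\varphi\to\infty$ as $N\to\infty$. In particular both Resultant Conjectures of \cite{STW} are false, for every such $K$ and $d$.
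\end{eg}

\begin{proof}
Put $c=u^N$. The critical points of $\varphi^2$ are $0$, $\infty$ and the $d$-th roots of $-c$. Its critical values are $\infty$, $c$ and $c^d+c$. These two sets contain the corresponding sets for $\varphi$. Each is separated by the standard frame wherever $u$ and $d$ are units.

When $v(c)<0$, a finite fixed point $z$ has $v(z)=v(c)/d$, and its multiplier is $dz^{d-1}$. By (\ref{multiplier}),
\begin{equation}\label{lower}
2(R_\varphi)_v\geq-\frac{d-1}{d}\,v(c)-v(d).
\end{equation}
So $\deg R_\varphi\to\infty$. The $d$-th elementary symmetric function of the fixed point multipliers is $\pm d^dc^{d-1}$. It is a function on $\mathcal M_d$, and in characteristic $p$ its value is not a $p$-th power. Hence $e=0$.
\end{proof}

The failure of (\ref{stwconj}) is not caused by having only two critical points. For any fixed monic polynomial $q$ of degree $d$, the same argument shows that $q(z)+u^N$ has bounded critical conductor and unbounded minimal resultant.

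\begin{eg}\label{exceptions}
All iterates of the following maps have zero critical conductor, but the minimal resultants are unbounded as $c$ varies.
\begin{quote}
{\bf (1)} The power maps $cz^{-d}$.\\
{\bf (2)} The maps $z^p+cz$ with $c\notin K^p$, in characteristic $p=d$. Here $e\leq1$.
\end{quote}
\end{eg}

\begin{proof}
In (1), the critical points and critical values are $0$ and $\infty$. The only frame of good reduction is $D(0,v(c)/(d+1))$. So $(R_\varphi)_v>0$ whenever $d+1$ does not divide $v(c)$. In (2), the only critical point is $\infty$, and every finite fixed point has multiplier $c$. Apply (\ref{multiplier}), and note that the product of these multipliers is $c^p$.
\end{proof}

\begin{eg}\label{equality}
Let $K=k(t)$, of characteristic $0$. For odd $d$, equality holds in Theorem \ref{main} (1) for
$$\varphi=\frac1{t^{(d+1)/2}z^d+tz}.$$
For every $d$, equality holds in Theorem \ref{twosided} for the map defined by
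$$\frac{\varphi-\sqrt t}{\varphi+\sqrt t}=\Bigl(\frac{z-\sqrt t}{z+\sqrt t}\Bigr)^d.$$
\end{eg}

\begin{proof}
In both cases $s\leq2$ and $\chi=0$, the bad places being among $t=0,\infty$.

The first map has at least three critical points, so it is not a power map. The substitution $z\mapsto z/\sqrt t$ conjugates it to $1/(z^d+z)$. So at each of the two places it has good reduction in a frame $D(0,r_0)$ with $r_0=\pm1/2$. The computation in Lemma \ref{convex} gives $N_v=d(d+1)|r-r_0|$ at $D(0,r)$. The path from $D(0,r_0)$ to any $K$-rational frame passes through one of $D(0,r_0\pm1/2)$. By convexity $(R_\varphi)_v=d(d+1)/2$, and $\deg R_\varphi=d(d+1)$.

For the second map, $J$ is a multiple of $(X^2-tY^2)^{d-1}$, so $h(J)=0$. At each of the two places, the semi-stable frames form the line joining $\pm\sqrt t$. This line is at distance $1/2$ from the nearest $K$-rational frame, and $H_v(J,\cdot)$ has slope $d-1$ away from it. By (\ref{exact}), $\deg\Rtwo_\varphi=d(d-1)$.
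\end{proof}

\begin{eg}\label{lattes}
Let $k$ have characteristic $0$, and let $K/k(\lambda)$ be a finite extension unramified outside $0,1,\infty$. Let $m\geq3$ be odd and put $d=m^2$. Let $\varphi$ be the Latt\`es map induced by multiplication by $m$ on $E:y^2=x(x-1)(x-\lambda)$. Then $\chi=[K:k(\lambda)]$ in Theorems \ref{main} and \ref{twosided}, and
$$\deg R_\varphi\geq\deg\Rtwo_\varphi\geq d\,h(J)=\frac{d(d-1)}4\,\chi .$$
\end{eg}

\begin{proof}
We have $\Br(\varphi^3)=\{0,1,\lambda,\infty\}$. The critical points are the $2d-2$ points $x(\xi)$ with $\xi\in E[2m]\setminus E[2]$, and they are simple. Both sets have good reduction where $\lambda\neq0,1,\infty$.

At each remaining place, $E$ becomes a Tate curve with parameter $q$ over $\bar K_v$, and $\sum_v v(q)=\deg j(E)=6[K:k(\lambda)]$. The image of its skeleton is a segment of length $v(q)/2$. The critical points leave this segment, in distinct directions, at $m+1$ equally spaced vertices. There are $m-1$ of them at each end vertex and $2m$ at each other vertex. In particular both sets have bad reduction here, which gives the value of $\chi$.

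A frame $\Gamma$ on the middle edge is semi-stable for $J$. Each of the $m$ edges has length $v(q)/2m$. They cut off $k_i=d-1-2m|i|$ critical points, where $|i|\leq(m-1)/2$. Summing over ordered pairs of distinct critical points,
$$\sum_{x\neq y}(x|y)_\Gamma=\frac{v(q)}{2m}\sum_ik_i(k_i-1)=\frac{(d-1)(2d-3)}{12}\,v(q).$$
By (\ref{pair}), the sum of the left side over all places is $2(2d-3)h(J)$. So $h(J)=(d-1)\chi/4$, and (\ref{exact}) completes the proof.
\end{proof}

\section{The Number Field Case}

Let $D_K$ be the absolute value of the discriminant of the number field $K$. For an elliptic curve $E/K$, let $\Delta_E$ be its minimal discriminant and $\ff_E$ its conductor. We consider the inequalities
\begin{align}
\deg\Delta_E&\leq\sigma\,(\log D_K+\deg\ff_E)+C,\label{disc}\\
\deg R_\varphi&\leq\sigma\,(\log D_K+\deg\fcr(\varphi^3))+C.\label{res}
\end{align}
We say that one of them \textbf{holds in degree $D$} if there are constants $\sigma$ and $C$ for which it holds over all fields with $[K:\Q]\leq D$. We call $\sigma$ the exponent. The Discriminant Conjecture, as stated in \cite{STW}, implies that (\ref{disc}) holds in every degree with every exponent $\sigma>6$. The explicit dependence on $D_K$ matters below, because the auxiliary fields vary.

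\begin{thm}\label{numberfield}
The following are equivalent.
\begin{quote}
{\bf (1)} Inequality (\ref{disc}) holds in every degree $D$.\\
{\bf (2)} For every $d\geq2$, inequality (\ref{res}) holds in every degree $D$ for all maps of degree $d$ other than power maps, even with $\ff(\Br(\varphi^3))$ in place of $\fcr(\varphi^3)$.\\
{\bf (3)} For some $d\geq2$, inequality (\ref{res}) holds in every degree $D$ for the maps $z^d+c$ with $c\neq0$, with $\fcr$ computed in the coordinate $z$.
\end{quote}
If (1) holds with one exponent $\sigma$ for all $D$, then (2) holds with exponent $\frac92\sigma d^2+\frac12d(d+1)$. In particular, the Discriminant Conjecture implies (2) with exponent $28d^2$.
\end{thm}

\begin{proof}
Implied constants depend only on $d$, $D$ and the constants in the inequality being assumed. For a finite set $S$ of places put $\delta(K,S)=\log D_K+\sum_{v\in S}\deg v$. Suppose $M/K$ has bounded degree and is unramified outside $S$, and let $S_M$ be the set of places above $S$. The Dedekind--Hensel bound for the different \cite[III, \S6]{Se} gives
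\begin{equation}\label{hensel}
\delta(M,S_M)\leq[M:K]\,\delta(K,S)+O(1).
\end{equation}
We write $w^+(x)=\max(0,w(x))$ and $w^-(x)=\max(0,-w(x))$. Recall that the Legendre curve $E_\lambda:y^2=x(x-1)(x-\lambda)$ has invariant
$$j(\lambda)=\frac{256(\lambda^2-\lambda+1)^3}{\lambda^2(1-\lambda)^2}.$$

\medskip
\noindent\textbf{(1) implies (2).}
Use the notation of (\ref{common}). The places of residue characteristic at most $d$ contribute $O(1)$ to $\delta(K,S)$.

Let $\lambda\in L$ be such that $\lambda$ and $1-\lambda$ are units outside $S$. The field $M=L(\sqrt\lambda)$ is unramified over $K$ outside $S$. Over $M$, the curve $E_\lambda$ has good reduction outside $S_M$. It is semi-stable at all odd places, since it is isomorphic to $E_{1/\lambda}$. Its conductor exponents above $2$ are bounded in terms of $[M:\Q]$ \cite{BK}. Where $w(\lambda)>0$, its minimal discriminant has valuation at least $-w(j)=2w(\lambda)-8w(2)$. So (\ref{disc}) over $M$ and (\ref{hensel}) give
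\begin{equation}\label{legendre}
\sum_wn_w\,w^+(\lambda)\leq\frac\sigma2\,\delta(K,S)+O(1).
\end{equation}

Now let $\{x,y\}\in\mathcal P$. For each two-element subset $\{a,b\}$ of $\{0,1,\infty\}$ disjoint from $\{x,y\}$, consider the cross ratio
$$\lambda_{ab}=\frac{(\ell_x\wedge\ell_y)(\ell_a\wedge\ell_b)}{(\ell_x\wedge\ell_a)(\ell_y\wedge\ell_b)}.$$
As the standard frame separates $T$ outside $S$, the bound (\ref{legendre}) applies to $\lambda_{ab}$. Suppose $(x|y)_w>0$. Then two of the points $0,1,\infty$ lie outside the common residue class of $x$ and $y$, and for these two we have $w(\lambda_{ab})=(x|y)_w$. Thus $(x|y)_w\leq\sum_{a,b}w^+(\lambda_{ab})$ at every place, and this sum has at most three terms. By (\ref{common}),
$$\deg R_\varphi\leq\Bigl(3d^2\cdot3\cdot\frac\sigma2+\frac{d(d+1)}2\Bigr)\delta(K,S)+O(1).$$
This proves (2) with the stated exponent. Since $d(d+1)/2<d^2$, this exponent is less than $28d^2$ when $\sigma$ is close to $6$.

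\medskip
\noindent\textbf{(2) implies (3).}
For $c\neq0$ the map $z^d+c$ is not a power map.

\medskip
\noindent\textbf{(3) implies (1).}
Let $E/K$ be given. Let $S$ consist of its places of bad reduction and the places dividing $d(d-1)$. The field $L=K(E[2])$ is unramified outside $S$ and contains a $\lambda$ with $j(\lambda)=j(E)$. Outside $S$ this invariant is integral and the places are odd, so $\lambda$ and $1-\lambda$ are units there.

Let $\nu$ be one of $\lambda$, $1/\lambda$ and $1/(1-\lambda)$. Choose $y$ and $c$ with
$$y^d=\nu,\qquad c^{d-1}=y-1,$$
and put $M=L(y,c)$ and $\varphi=z^d+c$. Since $y-1$ divides $\nu-1$, both $y$ and $c$ are units outside $S$. So $M/K$ is unramified outside $S$.

The finite critical values of $\varphi^3$ are
$$\varphi(0)=c,\qquad\varphi^2(0)=cy,\qquad\varphi^3(0)=c+c^d\nu .$$
Their differences $c^d$, $c^d\nu$ and $c^d(\nu-1)$ are units outside $S$. The finite critical points of $\varphi^3$ are the roots of $z\,\varphi(z)\,\varphi^2(z)$. This monic polynomial has distinct roots modulo every place where $d$, $c$ and $cy$ are units. Hence $\fcr(\varphi^3)$ is supported on $S_M$.

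If $w(\nu)<0$, then $(d-1)w(c)=w(\nu)/d$. Combining (\ref{lower}), (\ref{res}) over $M$, and (\ref{hensel}), we obtain
$$\sum_wn_w\,w^-(\nu)=O(\delta(K,S)+1).$$
The formula for $j$ shows that $w^-(j)$ is at most twice the sum of $w^-(\nu)$ over the three choices of $\nu$. So
$$\sum_vv^-(j(E))\deg v=O(\delta(K,S)+1).$$

It remains to compare $\Delta_E$ with $j(E)$. Let $c_4,c_6,\Delta$ belong to a minimal equation at $v$, and put $b=12+12v(6)$. Then $\min(3v(c_4),2v(c_6))<b$. Otherwise the equation $y^2=x^3-27c_4x-54c_6$, whose discriminant is $6^{12}\Delta$, could be rescaled to an integral equation with discriminant of valuation less than $v(\Delta)$. If $3v(c_4)<b$, then $v(\Delta)<b+v^-(j)$. If not, then $v(1728\Delta)=2v(c_6)<b$. Summing over the places of bad reduction gives (\ref{disc}).
\end{proof}

\section{Conjectures}

Example \ref{lattes} falls short of Theorem \ref{twosided} by a factor of $2$. That theorem makes no use of the critical values. When they are taken into account, we expect Latt\`es maps to be extremal.

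\begin{conj}
Let $K$ be a function field of characteristic $0$. Suppose that $\Crit(\varphi)$ and $\Br(\varphi)$ have good reduction outside a set of $s$ places, and that $J$ has a $K$-rational semi-stable frame at every place. Then
$$\deg\Rtwo_\varphi\leq\frac{d(d-1)}4\max(0,2g-2+s).$$
\end{conj}

For number fields, the bound of Theorem \ref{main} (1) suggests an exponent smaller than the one obtained in Theorem \ref{numberfield}.

\begin{conj}
For every $d$, $D$ and $\epsilon>0$, inequality (\ref{res}) holds in degree $D$ with exponent $2d(d+1)+\epsilon$, for all maps of degree $d$ other than power maps.
\end{conj}

\end{document}
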